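# Surfaces in $\mathbb P^4$ on hypersurfaces of degree at most five: short proofs of the theorems of Naie and Reider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Naie and Reider, on the slope and on the irregularity of smooth surfaces lying on a hypersurface of small degree in $\mathbb P^4$. The slope inequality follows from one estimate for a vector bundle that is generically generated by its sections. The irregularity theorem follows by making the surface a Cartier divisor on a resolution of the hypersurface. We also show that the hypothetical surfaces of irregularity 3 left open by Naie and Reider do not exist.

## 1. Results

Let $X\subset\mathbb P^4$ be a smooth connected complex surface with hyperplane class $H$, canonical class $K$, degree $d$ and irregularity $q$. Put $\chi=\chi(\mathcal O_X)$. Let $m$ be the least degree of a hypersurface containing $X$.

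**Theorem A.** *Let $X$ be of general type, with slope $\alpha=K^2/\chi$.*

1. *If $m\le4$, then $\alpha<6$.*
2. *If $m\le5$ and $\alpha\ne6$, then $d$ and $\chi$ are effectively bounded in terms of $\alpha$, and the surfaces of slope $\alpha$ form finitely many families. For $\alpha<6$,*
$$\chi\le\frac{(5-m)d^2+5m(m-3)d}{2m(6-\alpha)}.$$

**Theorem B.** *Let $X$ have any Kodaira dimension.*

1. *If $m=2$, then $q=0$.*
2. *If $m=3$ and $q>0$, then $X$ is an elliptic scroll of degree 5. A general cubic containing it is a Segre cubic, meaning that its singularities are ten nodes. The surface passes through the ten nodes of every Segre cubic containing it.*
3. *If $m=4$, then $X$ has Albanese dimension at most 1. If moreover $q>0$ and $X$ lies on a quartic with only nodes, then $X$ is an elliptic conic bundle with $d=-K^2=8$, passing through exactly 32 nodes.*
4. *If $m=5$ and $X$ is minimal of Albanese dimension 2, then $q=2$.*

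### Previous results

These are the main theorems of Naie and Reider [NR, Theorems 1.3 and 1.4, Corollary 4.6], except that their B(4) concludes only $q\in\{2,3\}$. I know of no other proof of the full statements. They also prove $K^2<6\chi$ for $m=4$ in every Kodaira dimension [NR, Theorem 3.5], which we recover in §7.

Earlier, Roth, Aure and Koelblen classified the surfaces on quadrics and cubics up to liaison (see [DP, §4]). We do not use that classification. The elliptic conic bundle of degree 8 was discovered in [ADS]. Ellingsrud and Peskine [EP] proved the bounds $0\le\mu\le(m-1)^2d$ below, and a cubic lower bound for $\chi$ that was refined in [DS]. We include short proofs of what we need from [EP].

### What is new

The proofs in [NR] go through the possible Bogomolov filtrations of an extension bundle, the possible singular loci of cubics, and, for nodal quartics, the degrees $5\le d\le11$ case by case. We keep their idea of using Bogomolov's theorems. The case analyses are replaced by two statements.

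- **Proposition 1** improves the Ellingsrud–Peskine bound for quartics from $\mu\le9d$ to $\mu<7d$. This gives A(1) in a few lines.
- **Proposition 2** embeds $X$, with normal bundle $K+(5-m)H$, in a resolution of the hypersurface, whatever its singularities are. When that bundle is nef and big, the irregularity of $X$ is therefore a birational invariant of the hypersurface.

The exclusion of $q=3$ in B(4) is new. We also supply a proof for Kodaira dimension 1 in B(4); [NR, Lemma 10.6] passes from $K^2=0$ to $K=0$ without discussing that case.

## 2. Tools and notation

Besides textbook surface theory and Castelnuovo–Mumford regularity, we use the following results.

- **Bogomolov** [Bo]. An $H$-semistable torsion-free sheaf of rank $r$ on $X$ satisfies $2\,\mathrm{ch}_2\le c_1^2/r$. A line bundle with a nonzero map to $\Omega_X$ is not big.
- **Kawamata–Viehweg** [Laz, §4.3]. If $D$ is nef and big on a smooth projective $n$-fold, then $H^i(\mathcal O(-D))=0$ for $i<n$. By Hodge symmetry, if $n=3$ and $D$ is a smooth surface, restriction of global 1-forms to $D$ is bijective.
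- **Adjunction** (Sommese, Van de Ven; see [DP, Theorems 3.2 and 3.3]). If $q>0$ and $X$ is not a scroll, then $K+H$ is nef. It is then also big, unless $X$ is a conic bundle.
- **Castelnuovo.** An integral curve of degree $c$ spanning $\mathbb P^s$, $s\ge2$, has genus at most $\sum_{j\ge1}\max(0,\,c-1-j(s-1))$.
- **Varchenko** [Va]. A quartic threefold with only nodes has at most 45 of them.

Let $V=\{F=0\}$ be any hypersurface of degree $m$ containing $X$. By minimality of $m$, it is integral, and some partial derivative of $F$ is nonzero on $X$. Put
$$L=K+(5-m)H.$$
The normal bundle $N$ of $X$ has $c_1=L+mH$ and $c_2=d^2$. The differential $dF$ is a nonzero section of $N^*(mH)\cong N(-L)$. Define
$$\mu=c_2(N^*(mH))=d^2-m\,HL.\tag{1}$$
The double point formula reads
$$2(6\chi-K^2)=5HK+10d-d^2=(5-m)HK+(m^2-5m+10)d-\mu.\tag{2}$$

## 3. The slope inequality

**Proposition 1.** *We have $\mu\le(m-1)^2d$. If $m=4$, then $\mu<7d$.*

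*Proof.* The Euler and normal sequences give a surjection $\mathcal O_X^5\to N(-H)$. Let $M\subset\mathcal O_X^5$ be the preimage of the subsheaf $\mathcal O(L-H)$ defined by $dF$. It has a filtration with factors $\mathcal O(-H)$, $T_X(-H)$ and $\mathcal O(L-H)$, so it is locally free. Its dual $G$ is generically generated by global sections. From $\mathcal O_X^5/M\cong N(-H)/\mathcal O(L-H)$ we get
$$c_1(G)=(m-1)H,\qquad 2\,\mathrm{ch}_2(G)=2\mu-(m-1)^2d.$$

Let the Harder–Narasimhan factors $G_i$ of $G$ have ranks $r_i$ and slopes $\beta_id$, with $\beta_1>\beta_2>\cdots$. Then $\sum r_i\beta_i=m-1$, and generic generation gives $\beta_i\ge0$. By Bogomolov's inequality and the Hodge index theorem,
$$2\,\mathrm{ch}_2(G_i)\le r_i\beta_i^2d.$$
Summing gives $2\,\mathrm{ch}_2(G)\le\beta_1(m-1)d\le(m-1)^2d$, which is the first assertion.

Now let $m=4$. We must show that $2\,\mathrm{ch}_2(G)<5d$. The preceding estimate does this if $\beta:=\beta_1\le3/2$. Otherwise $r_1=1$, so $G_1=\mathcal O(A)$ is a line bundle with $AH=\beta d>3d/2$.

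This line bundle maps nontrivially to one of $\mathcal O(H)$, $\Omega_X(H)$ and $\mathcal O(-K)$. We have $d\ge4$, since $X$ lies on a cone of degree at most $d$. The genus formula then gives $-HK\le d+2\le3d/2$. So $\mathcal O(A)$ maps nontrivially to $\Omega_X(H)$, and $A-H$ is not big. As $(A-H)H>0$, this forces $(A-H)^2\le0$, that is, $A^2\le(2\beta-1)d$. Hence
$$2\,\mathrm{ch}_2(G)\le(2\beta-1)d+(3-\beta)^2d=\bigl(4+(\beta-2)^2\bigr)d.$$
Finally, $3H-A=c_1(G/G_1)$ is effective by generic generation, and it is nonzero because $A-H$ is not big. Thus $3/2<\beta<3$, and the right side is less than $5d$. ∎

**Proof of A(1).** Here $HK>0$ and $\chi\ge1$. If $m\le3$, then $\mu\le4d$, and the right side of (2) is positive.

Let $m=4$ and suppose $K^2\ge6\chi$. Proposition 1, (1) and (2) give
$$\frac{d(d-11)}4<HK\le\frac{d(d-10)}5.$$
Hence $d\le14$. For $d=14$ we would have $HK=11$, but $d+HK$ is even. So
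$$d\le13,\qquad HK\le 3d/5.\tag{3}$$
The Hodge index theorem now gives $K^2\le9d/25<6\le6\chi$, a contradiction. ∎

## 4. Making the surface a Cartier divisor

**Proposition 2.** *There are a smooth projective threefold $W$ and a birational morphism $W\to V$ such that the inclusion $X\subset V$ lifts to an embedding $X\subset W$ with normal bundle $\mathcal O_X(L)$.*

The local equations below are those of Kustin–Miller unprojection; see [PR].

*Proof.* View $\mathcal F=\mathcal Hom(\mathcal I_{X/V},\mathcal O_V)$ as a fractional ideal containing $\mathcal O_V$. By duality,
$$\mathcal F/\mathcal O_V=\mathcal Ext^1_V(\mathcal O_X,\mathcal O_V)=\omega_X\otimes\omega_V^{-1}=\mathcal O_X(L).$$
Let $W_0\to V$ be the blow-up of $\mathcal F$. On $W_0$ the sheaf $\mathcal F$ generates a line bundle, whose section $1$ vanishes on a Cartier divisor $X'$ lying over $X$.

On a small affine open set $U\subset\mathbb P^4$ meeting $X$, write
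$$X=\{x=y=0\},\qquad F=ax+by,\tag{4}$$
with $x$ and $y$ nonzero on $V$. Then $\mathcal F$ is generated by $1$ and $u=b/x=-a/y$. Indeed, given $\varphi\in\mathcal F$, lift $\varphi x$ and $\varphi y$ to functions $P$ and $Q$ on $U$. Then $Py-Qx=hF$ for some $h$, so $(P-hb)y=(Q+ha)x$. Thus $x$ divides $P-hb$, and $\varphi-hu$ is regular.

So over $U$, the variety $W_0$ is the closure of the graph of $t=1/u$, and $X'=\{t=0\}$. Consider
$$Y=\{x=bt,\ y=-at\}\subset U\times\mathbb A^1.$$
Its subscheme $\{t=0\}$ is $X\cap U$, and the Jacobian criterion shows that $Y$ is a smooth threefold along it. Over the open set where $(a,b)\ne(0,0)$, the scheme $Y$ is the graph of $t$. This open set meets $X$, because $dF|_X\ne0$. Hence $W_0$ coincides with $Y$ near $\{t=0\}$.

Thus $W_0$ is smooth along $X'$, and $X'\to X$ is an isomorphism. The surjection of line bundles $\mathcal F/\mathcal O_V\to\mathcal O_{X'}(X')$ is an isomorphism too. Take for $W$ a resolution of $W_0$ that leaves the smooth locus unchanged. ∎

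**Corollary 3.** *We have $\mu\ge0$. If $L$ is nef and big, then restriction $H^0(\Omega_W)\to H^0(\Omega_X)$ is bijective.*

*Proof.* On $W$ we have $H^3=m$, $H^2X=d$, $HX^2=HL$ and $X^3=L^2$. The Hodge index theorem on a general member of $|H|$ gives $d^2\ge m\,HL$. If $L$ is nef and big, so is the divisor $X\subset W$, and Kawamata–Viehweg applies. ∎

## 5. Finiteness

In this section the implied constants are effective and depend only on $m$. By (1) and $0\le\mu\le(m-1)^2d$,
$$HK=d^2/m+O(d).\tag{5}$$

**Lemma 4** ([EP]; compare [EFG, §2]). *We have $\chi\ge d^3/(6m^2)-O(d^2)$.*

*Proof.* Cut $X\subset V$ by a general hyperplane to get a curve $C$ on a surface $S$. Cut again to get $d$ points on an integral plane curve of degree $m$. Let $\mathcal I_3,\mathcal I_2,\mathcal I_1$ be the ideal sheaves of these three inclusions, in this order. We use the sequences
$$0\to\mathcal I_j(k-1)\to\mathcal I_j(k)\to\mathcal I_{j-1}(k)\to0.$$

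Put $t=\lfloor d/m\rfloor+m$. The rank-one sheaf $\mathcal I_1(k)$ has degree $km-d$. So its $H^0$ vanishes for $k<t-m$, and its $H^1$ vanishes for $k\ge t-1$. It follows that $h^0(\mathcal I_j(t))=O(1)$ for all $j$, and that $H^2(\mathcal I_2(t))=0$. By (5), both $\chi(\mathcal O_C(t))$ and $\chi(\mathcal O_S(t))$ equal $d^2/(2m)+O(d)$. Therefore $h^1(\mathcal I_2(t))=O(d)$.

For $k\ge t$, the map $H^1(\mathcal I_2(k-1))\to H^1(\mathcal I_2(k))$ is onto. If it is bijective, then $H^0(\mathcal I_2(k))\to H^0(\mathcal I_1(k))$ is onto. Since $\mathcal I_1$ is $t$-regular, the same then holds in all higher degrees, and Serre vanishing gives $H^1(\mathcal I_2(k))=0$. So $h^1(\mathcal I_2(k))$ decreases strictly until it vanishes, and
$$h^2(\mathcal I_3(t))\le\sum_{k>t}h^1(\mathcal I_2(k))=O(d^2).$$
Consequently
$$\chi+\tfrac12t(td-HK)=\chi(\mathcal O_X(t))=\chi(\mathcal O_V(t))-\chi(\mathcal I_3(t))\ge\tfrac16mt^3-O(d^2).$$
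By (5), $t(td-HK)=O(d^2)$, and the lemma follows. ∎

**Proof of A(2).** By (2) and (5), $|6-\alpha|\,\chi=O(d^2)$. For $\alpha\neq6$, Lemma 4 then bounds $d$, and hence also $\chi$ and $HK$. So only finitely many Hilbert polynomials occur. The explicit bound follows by inserting $HK\le d^2/m-(5-m)d$, which is $\mu\ge0$, into (2). ∎

## 6. Irregularity

### 6.1. Albanese dimension two

**Lemma 5.** *Suppose that $m\le5$ and that $W$ has two global 1-forms with nonzero wedge product. Then $m=5$ and $q(W)=2$.*

*Proof.* Let $S\subset\mathbb P^3$ be a general hyperplane section of $V$, and let $\rho:\tilde S\to S$ be its preimage in $W$. By Kawamata–Viehweg, $q':=q(\tilde S)=q(W)\ge2$. The wedge product stays nonzero on $\tilde S$, so $p:=p_g(\tilde S)\ge1$. Thus $\tilde S$ is not ruled, and $\chi(\mathcal O_{\tilde S})\ge0$ gives $p\ge q'-1$.

The inclusion $\rho_*\omega_{\tilde S}\subset\omega_S=\mathcal O_S(m-4)$ defines the adjoint ideal $J\subset\mathcal O_{\mathbb P^3}$, with an exact sequence [EL, Proposition 3.1]
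$$0\to\mathcal O_{\mathbb P^3}(-4)\to J(m-4)\to\rho_*\omega_{\tilde S}\to0.$$
We have $R^1\rho_*\omega_{\tilde S}=0$ by Grauert–Riemenschneider, and $H^1(\omega_{\tilde S}(H))=0$ by Kawamata–Viehweg. Hence
$$h^0(J(m-4))=p,\qquad h^1(J(m-4))=q',\qquad h^1(J(m-3))=0.$$

Since $q'>0$, the ideal $J$ is proper. Since $p>0$, it follows that $m=5$. If $q'\ge3$, then $p\ge2$, so $J$ defines a subscheme of a line. As $h^1(J(1))=q'$, this subscheme is finite of length $q'+2$. But then $h^1(J(2))=q'-1\ne0$, a contradiction. ∎

**Proof of the first part of B(3), and of B(4).** Let $X$ have Albanese dimension 2. In particular it is not ruled.

If $m=4$, then $L=K+H$ is nef and big by adjunction. Corollary 3 and Lemma 5 give a contradiction.

Let $m=5$ and let $X$ be minimal. If $X$ is of general type, then $L=K$ is nef and big, and the same two results give $q=2$. If $X$ has Kodaira dimension 0, it is abelian and $q=2$. The next lemma excludes the remaining case. ∎

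**Lemma 6.** *No minimal surface of Kodaira dimension 1 and Albanese dimension 2 embeds in $\mathbb P^4$.*

*Proof.* Suppose $X\subset\mathbb P^4$ is such a surface. The Albanese map does not contract the smooth fibres $\Phi$ of its elliptic fibration. So $H_1(\Phi,\mathbb Z)$ embeds in $H_1(\operatorname{Alb}X,\mathbb Z)$, with image independent of $\Phi$. This identifies all the Jacobians $\operatorname{Pic}^0\Phi$ with one elliptic curve $E$. It acts on the smooth fibres by translation, and the action extends to $X$ because $X$ is minimal and not ruled.

Put $e=H\Phi$. For $x\in\Phi$, set $\gamma(x)=[e\,x-H|_\Phi]\in E$. This rational map to an elliptic curve is a morphism, and $\gamma(t+x)=et+\gamma(x)$. Its Stein factorization $X\to E'$ is therefore an $E$-equivariant fibre bundle over an elliptic curve.

Let $C$ be a component of $\gamma^{-1}(0)$. The action map $E\times C\to X$ is the base change of an isogeny $E\to E'$, say of degree $n$. So $C$ has genus $g\ge2$, and $K^2=\chi=0$. By the definition of $\gamma$ and the seesaw principle, $\mathcal O(H)$ pulls back to $\mathcal O_E(e\cdot0)\boxtimes\mathcal O_C(H)$.

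Put $c=HC$ and $r=h^0(\mathcal O_C(H))\ge3$. The direct image of $\mathcal O(H)$ on $E'$ pulls back to $\mathcal O_E(e\cdot0)^{\oplus r}$, so it is ample of degree $er/n$. Since an irregular surface does not lie in $\mathbb P^3$, we obtain
$$5\le h^0(\mathcal O_X(H))=er/n,\qquad d=2ec/n,\qquad HK=e(2g-2)/n.$$
Now (2) gives $10+5(g-1)/c=d\ge10c/r$. With $v=c-r$, this says
$$g-1\ge2v+2v^2/r.$$

Castelnuovo's bound for $C\subset\mathbb P^{r-1}$ is $g\le\sum_{j\ge0}\max(0,\,v+1-j(r-2))$. It gives $v\ge1$ and
$$g-1\le v+\frac{v(v+1)}{2(r-2)}\le\frac{3v}2+\frac{3v^2}{2r},$$
a contradiction. ∎

### 6.2. Quadrics, cubics and nodal quartics

We start with two observations.

**(a)** *If $X$ maps onto a curve of positive genus, no line meets infinitely many fibres.* Such a line would lie in $X$ and dominate the curve.

**(b)** *A point of $X$ is a node of $V$ exactly when it is a simple zero of $dF\in H^0(N^*(mH))$.* In the notation (4), both conditions say that $a,b,x,y$ are local coordinates centred at the point. In particular, if $V$ has only nodes, exactly $\mu$ of them lie on $X$.

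The next lemma is due to Lanteri and Aure (see [DP, Theorem 4.4]). We include a short proof, which starts as in [NR].

**Lemma 7.** *An irregular scroll in $\mathbb P^4$ has $d=5$ and $q=1$.*

*Proof.* For a scroll, (2) gives $6q=(d-2)(d-3)$, so $d\ge5$. The rulings form a curve $B$ of degree $d$ and genus $q$ in the Grassmannian $\mathbb G\subset\mathbb P^9$. Its span $\Lambda$ has dimension at most 4, since otherwise Castelnuovo's bound would give $q\le(d-3)^2/8$.

Project from a ruling $\ell$. The other rulings become lines in $\mathbb P^2$. These lines are not concurrent. Otherwise a plane through $\ell$ would contain a section of the scroll. That section would have degree at least 3, yet meet $\ell$ with multiplicity one.

This says that projection from the tangent space $T_\ell\mathbb G\cong\mathbb P^6$ maps $\Lambda$ onto a plane. So $\dim(\Lambda\cap T_\ell\mathbb G)\le1$, and $B$ is a component of $\Lambda\cap\mathbb G$. By Bézout's theorem, $d\le\deg\mathbb G=5$. ∎

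**Proof of B(1).** Suppose $q>0$. Then $K+2H$ is nef: use adjunction, or, on the quintic scroll, the fact that $K+2H$ is numerically five rulings. So $L=K+3H$ is ample. Since $V$ is rational, Corollary 3 gives $q=q(W)=0$, a contradiction. ∎

**Proof of B(2).** Suppose that $X$ is irregular and is not a scroll. Then $L=K+2H$ is ample, so $q(W)>0$. Hence $V$ is neither smooth nor rational.

A cubic with a point of multiplicity two is rational, and so is a cone over a smooth cubic surface. Therefore $V$ is a cone over a smooth plane cubic, with a line $\ell$ as vertex. The projection from $X$ to that elliptic curve extends to a morphism. Its general fibres lie in planes through $\ell$, so they meet $\ell$. This contradicts (a).

So $X$ is an elliptic quintic scroll. For any such scroll, $H^2(\mathcal O_X)=0$, and $H^1(\mathcal O_X(kH))=0$ for $k\ge1$ because ample bundles on an elliptic curve have no $H^1$. Thus $h^0(\mathcal O_X(2H))=15$. By B(1) the scroll lies on no quadric, so $H^1(\mathcal I_X(2))=0$. Hence $\mathcal I_X$ is 3-regular, and $\mathcal I_X(3)$ is globally generated.

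By Bertini's theorem, a general cubic through $X$ is smooth away from $X$, and its differential has only simple zeros on $X$. Since $\mu=25-3\cdot5=10$, observation (b) gives both assertions about Segre cubics. ∎

**Proof of the second part of B(3).** Nodes are rational singularities, so $q(W)=h^1(\mathcal O_V)=0$. By Corollary 3, $K+H$ is not nef and big. Irregular scrolls lie on cubics, as just shown. So $X$ is a conic bundle $\pi:X\to B$ over a curve of genus $q$, with $(K+H)^2=0$ and $\chi=1-q$.

The planes of the conics define a map from $B$ to the Grassmannian of planes, embedded in $\mathbb P^9$. It is injective, since coplanar conics meet. By Riemann–Roch, its image has degree
$$n=\deg\pi_*\mathcal O(H)=\tfrac12(d-HK)+2(q-1).$$
Substituting this and $K^2=-d-2HK$ into (2) and (1) gives
$$16(q-1)=d(d-9)+2n,\qquad \mu=d+6n.\tag{6}$$

The image of $B$ is not a plane curve. Otherwise, as its degree is at least 3, its plane would lie in the Grassmannian, which is cut out by quadrics. The planes of the conics would then all lie in one hyperplane or all contain one line, contradicting $m=4$ or (a).

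So Castelnuovo's bound gives $q\le(n-2)^2/4$. Thus $n\ge4$, and (6) gives $d(d-9)\le2n(2n-9)$, whence $d\le2n$. By (b) and Varchenko's bound, $d+6n\le45$. Hence
$$4\le n\le6,\qquad 4\le d\le\min(2n,11).$$
In this range, $d(d-9)+2n$ is a nonnegative multiple of 16 only for $(d,n)=(8,4)$. Then $q=1$, $HK=0$, $K^2=-8$ and $\mu=32$. ∎

This completes the proofs of Theorems A and B.

## 7. Complement: all Kodaira dimensions

**Proposition 8** ([NR, Theorem 3.5]). *Every smooth surface with $m=4$ satisfies $K^2<6\chi$.*

*Proof.* Suppose $K^2\ge6\chi$. The derivation of (3) did not use the Kodaira dimension, so (3) holds. Since $X$ lies on no cubic, $h^0(\mathcal O_X(3H))\ge35$.

Suppose $\chi\ge1$. The Hodge index theorem and (3) force $HK\le-\sqrt{6d}<-4$. Riemann–Roch gives $h^0(\mathcal O_X(H))>5$. By Severi's theorem, the only smooth nondegenerate surface in $\mathbb P^4$ with this property is the projected Veronese surface. It has $h^0(\mathcal O_X(3H))=28$, a contradiction.

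Suppose $\chi\le0$. The classification of surfaces gives $K^2\le8\chi$. So $K^2=\chi=0$ and $X$ is minimal. By (2), $5HK=d(d-10)$, so $d=5$ or $d=10$.

If $d=5$, the hyperplane sections are elliptic, and $h^0(\mathcal O_X(3H))\le1+5+10+15<35$.

If $d=10$, then $K$ is numerically trivial, and $X$ has an abelian étale cover. Kodaira vanishing on that cover gives $H^1(T_X(-L))=H^1(\mathcal O(-L))=0$. So the nonzero map $\mathcal O(L)\to N$ lifts through the normal and Euler sequences to $\mathcal O(H)^5$. Then $H-L=-K$ is effective, so $X$ is abelian. This contradicts B(3). ∎

## References

- [ADS] H. Abo, W. Decker, N. Sasakura, *An elliptic conic bundle in $\mathbb P^4$ arising from a stable rank-3 vector bundle*, Math. Z. 229 (1998).
- [Bo] F. Bogomolov, *Holomorphic tensors and vector bundles on projective varieties*, Math. USSR Izv. 13 (1979).
- [DP] W. Decker, S. Popescu, *On surfaces in $\mathbb P^4$ and 3-folds in $\mathbb P^5$*, arXiv:alg-geom/9402006.
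- [DS] W. Decker, F.-O. Schreyer, *Non-general type surfaces in $\mathbb P^4$: some remarks on bounds and constructions*, J. Symbolic Comput. 29 (2000).
- [EFG] Ph. Ellia, D. Franco, L. Gruson, *Smooth divisors of projective hypersurfaces*, arXiv:math/0507409.
- [EL] L. Ein, R. Lazarsfeld, *Singularities of theta divisors and the birational geometry of irregular varieties*, J. Amer. Math. Soc. 10 (1997).
- [EP] G. Ellingsrud, C. Peskine, *Sur les surfaces lisses de $\mathbb P^4$*, Invent. Math. 95 (1989), 1–11.
- [Laz] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
- [NR] D. Naie, I. Reider, *Surfaces in $\mathbb P^4$ lying on small degree hypersurfaces*, arXiv:1609.03706.
- [PR] S. Papadakis, M. Reid, *Kustin–Miller unprojection without complexes*, J. Algebraic Geom. 13 (2004).
- [Va] A. Varchenko, *On the semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface*, Soviet Math. Dokl. 27 (1983).
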